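\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Representations with principal series constituents]{Mod $p$ representations with principal series constituents and the Hilbert symbol}
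\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We identify the subquotients of mod $p$ principal series of a reductive $p$-adic group with modules over an explicit algebra, with no condition on pro-$p$ Iwahori invariants. For split groups over any local field other than $\Q_p$, we describe all finite length representations with principal series constituents. The relations involve the Hilbert symbol.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and let $C$ be an algebraically closed field of characteristic $p$. One would like to describe categories of smooth representations of $G$ over $C$ by explicit algebras. Over the complex numbers the model is Borel's theorem on the Iwahori-Hecke algebra \cite{Bor}. In characteristic $p$ the usual substitute is the Hecke algebra $\mathcal H$ of a pro-$p$ Iwahori subgroup $I(1)$.

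For $\GL_2(\Q_p)$, Ollivier \cite{Oll} showed that $\pi\mapsto\pi^{I(1)}$ is an equivalence on the representations generated by their invariants. For $\GL_2(F)$ no other field has this property \cite{Koz}. Away from supersingular modules there are positive results, due to Ollivier and Schneider \cite{OS} for $\SL_2$ and to Abe \cite{Abe} for all $G$.

To state Abe's theorem, let $B=ZU$ be a minimal parabolic subgroup. Let $\cS(G)$ be the category of finite length representations each of whose constituents occurs in $\Ind_B^G\sigma$ for some irreducible $\sigma$. Abe proved that the objects of $\cS(G)$ \emph{which are generated by their $I(1)$-invariants} form a category $\mathcal C_{G,\mathrm f}$ equivalent to a category $\mathcal C_{\mathrm f}$ of finite-dimensional $\mathcal H$-modules. The condition in italics is restrictive. It excludes $\Ind_B^G\sigma$ whenever $Z\cap I(1)$ acts non-trivially on $\sigma$, and for $\GL_2$ it excludes most extensions of the trivial representation by the Steinberg representation.

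Our purpose is to remove this condition. Let $\cP(G)$ be the category of subquotients of the representations $\Ind_B^G\sigma$ with $\sigma$ finite-dimensional. We have $\mathcal C_{G,\mathrm f}\subset\cP(G)\subset\cS(G)$, and we prove the following.
\begin{itemize}
\item For every $G$ and $F$, the category $\cP(G)$ is equivalent to a category of modules over explicit matrix algebras $E_Y$, where $Y$ runs through the compact open normal subgroups of $Z$ (Theorem~\ref{thm:P}). Abe's category is the part with $Y=Z\cap I(1)$ (Proposition~\ref{prop:Abe}).
\item For every split $G$, every $p$ and every $F\ne\Q_p$, we describe the whole of $\cS(G)$ by generators and relations (Theorem~\ref{thm:main} and Corollary~\ref{cor:split}). An object is a cube of representations of the torus with maps along its edges. The maps attached to adjacent simple roots need not commute, and their commutator is governed by the Hilbert symbol.
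\item If $G$ is split, is not a torus and has simply connected derived group, then $\cP(G)=\cS(G)$ if and only if $F\ne\Q_p$ and $F$ contains no primitive $p$-th root of unity (Corollary~\ref{cor:iff}).
\end{itemize}
The second result is false for $F=\Q_p$. For $F=\Q_p$, and for non-split groups, we describe $\cP(G)$ but not all of $\cS(G)$.

Several parts of this picture were known. The subrepresentations of $\Ind_B^G\sigma$ for irreducible $\sigma$ were determined by Abe, Henniart and Vign\'eras \cite{AHV}, using the classification \cite{AHHV}. Hauseux \cite{Hau1,Hau2} computed extensions between parabolically induced representations. Colmez, Dospinescu, Hauseux and Nizio\l{} \cite{CDHN} studied $\Ext^1$ between generalized Steinberg representations. For $\GL_2(\Q_p)$ and $p\ge5$, Pa\v sk\=unas \cite{Pas1} described the blocks as module categories. Our cubes are modelled on the description of perverse sheaves along a normal crossing divisor \cite{GGM}.

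Here is an outline of the proof. In Section~\ref{sec:P} we construct a module over $E_Y$ inside universal principal series. Its components are deeper level analogues of the representations $\pi_J$ of \cite{Abe}, and as in \cite{Abe,AHHV} we control them by the Bruhat filtration. Section~\ref{sec:D} treats split groups in the following steps.
\begin{itemize}
\item Both adjoints of parabolic induction are exact on $\cS(G)$. This leaves only representations with Steinberg socle and one-dimensional cosocle.
\item The cohomology of the Steinberg representation vanishes below the semisimple rank. This leaves only ranks one and two.
\item In rank one we apply Section~\ref{sec:P} to the metaplectic cover.
\item In rank two a computation in the spherical building shows that the commutator satisfies the Steinberg relation.
\end{itemize}
These are combined in Section~\ref{sec:thm}.

\section{Notation and Preliminaries}
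Representations are smooth and have coefficients in $C$. We do not distinguish notationally between an algebraic group and its $F$-points. Let $S$ be a maximal split torus with centralizer $Z$, and let $\Delta$ be the set of simple roots. Let $W_0$ be the Weyl group, and $n_w$ a lift of $w\in W_0$. For $J\subset\Delta$ we have the standard parabolic subgroup $P_J=L_JN_J$ and the longest element $w_J$ of the Weyl group of $L_J$. Let $L'_J$ be the normal subgroup of $L_J$ generated by $U\cap L_J$. Put $G'=L'_\Delta$ and $Z_\alpha=Z\cap L'_\alpha$. Then $Z\cap L_J'=\prod_{\alpha\in J}Z_\alpha$ \cite[Chapter II]{AHHV}. We write $\Ind\sigma$ for $\Ind_B^G\sigma$.

An irreducible representation $\sigma$ of $Z$ is finite-dimensional. Let $\Delta(\sigma)$ be the set of $\alpha$ such that $Z_\alpha$ acts trivially on $\sigma$. For $Q\subset\Delta(\sigma)$, $\sigma$ extends to $P_Q$, and we put
\[
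\pi(\sigma,Q)=\Ind_{P_Q}^G\sigma\Big/\sum_{Q\subsetneq Q'\subset\Delta(\sigma)}\Ind_{P_{Q'}}^G\sigma .
\]
By \cite{AHHV} (see \cite[Theorem~3.1]{AHV}) these representations are irreducible, admissible and pairwise non-isomorphic, and $\Ind\sigma$ has length $2^{\#\Delta(\sigma)}$. Put $\St=\pi(\one,\emptyset)$. The \emph{support} of $\pi(\sigma,Q)$ is the set of $J\subset\Delta$ with $J\cap\Delta(\sigma)=Q$.

We use the Artin-Rees lemma in the following form. Let $A$ be a finitely generated commutative $C$-algebra, and let $X'\subset X$ be modules over an $A$-algebra which are finite over $A$. Then a finite-dimensional quotient of $X'$ is a subquotient of $X/\mathfrak nX$ for an ideal $\mathfrak n\subset A$ of finite codimension.

\subsection{Levels}
A \emph{level} is a compact open normal subgroup $Y$ of $Z$. Since $Z/S$ is compact, levels form a basis of neighborhoods of $1$. Put $\Gamma=Z/Y$ and $R=C[\Gamma]$. The algebra $R$ is finite over the image of $C[S]$, which is central and finitely generated. Let $\Gamma_\alpha$ be the image of $Z_\alpha$, put $\Gamma_J=\prod_{\alpha\in J}\Gamma_\alpha$, and let $\fa_\alpha$ be the kernel of $R\to C[\Gamma/\Gamma_\alpha]$.

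We call $Y$ \emph{good} if $\Gamma$ has normal subgroups $H_i$, finite in number, such that:
\begin{enumerate}
\item[(a)] $H=\prod_iH_i$ is a direct product and $\Hom(H_i,C)=0$;
\item[(b)] each $\Gamma_\alpha\cap H$ is a product of some of the $H_i$ (for these we write $i\sim\alpha$);
\item[(c)] the images of the $\Gamma_\alpha$ in $\Gamma/H$ form a direct product.
\end{enumerate}

\begin{lem}\label{lem:good}
If the derived group of $G$ is simply connected, every level $Y_0$ contains a good level.
\end{lem}
\begin{proof}
The derived group $H$ of $Z$ is a product of groups $H_i=\SL_1(D_i)$ with $D_i$ a division algebra \cite{BT}. The abelianization of $H_i$ is finite of order prime to $p$ \cite{Rie}. The group $L'_\alpha$ is the isotropic factor of the derived group of $L_\alpha$ \cite[II.4]{AHHV}, so $Z_\alpha\cap H$ is the product of the $H_i$ lying in this factor. The image of $Z_\alpha$ in the cocenter of $Z$ is open in the subtorus generated by the absolute simple coroots above $\alpha$. These subtori form a direct product, because the simple coroots are part of a basis of the cocharacter lattice. Thus (a)--(c) hold in $Z$ itself, and $Z^\flat=H\prod_\alpha Z_\alpha$ is closed.

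Put $H^0=\prod_i(H_i\cap Y_0)$, and choose a level $Y_1\subset Y_0$ with $Y_1\cap H\subset H^0$. The group $Y^\flat=H^0\prod_\alpha(Z_\alpha\cap Y_1)$ is compact of countable index in $Z^\flat$, hence open in it. It meets $H$ in $H^0$, and its image in $Z/H$ is the product of the images of the $Z_\alpha\cap Y_1$. So (a)--(c) pass to $Z^\flat/Y^\flat$. Take $Y=Y^\flat Y_2$, where $Y_2\subset Y_1$ is a level with $Y_2\cap Z^\flat\subset Y^\flat$.
\end{proof}

\begin{lem}\label{lem:ideals}
Let $Y$ be good.
\begin{enumerate}
\item For $J\subset\Delta$, the product $\fa_J=\prod_{\alpha\in J}\fa_\alpha$, taken in any order, equals $\bigcap_{\alpha\in J}\fa_\alpha$.
\item There is a locally constant map $\phi\colon G\to\Gamma$ with $\phi(zug)=z\phi(g)$ for $zu\in B$, and $\phi(lg)\in\Gamma_\alpha\phi(g)$ for $\alpha\in\Delta$ and $l\in L'_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Sigma_i=H_i$. Choose sets of representatives $\Sigma_\alpha$ for $\Gamma_\alpha/(\Gamma_\alpha\cap H)$ and $\Sigma_0$ for $\Gamma/H\Gamma_\Delta$, each containing $1$. For any order on $\Delta$, multiplication identifies $\prod\Sigma_i\times\prod\Sigma_\alpha\times\Sigma_0$ with $\Gamma$. The map $\Gamma\to\Gamma/\Gamma_J$ forgets the coordinates indexed by $\alpha\in J$ and by $i\sim\alpha\in J$.

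(1) The ordered products $b=\prod_jb_j$, where $b_j=1$ or $b_j=x-1$ with $1\ne x\in\Sigma_j$, form a basis of $R$. The ideal $\fa_\alpha$ is spanned by those with $b_\alpha\ne1$ or with $b_i\ne1$ for some $i\sim\alpha$. So it suffices to show that a basis element $b\in\bigcap_J\fa_\alpha$ lies in the product.

Let $\mathfrak h_i$ be the kernel of $R\to C[\Gamma/H_i]$. By (a), $\mathfrak h_i^2=\mathfrak h_i$. Hence $\mathfrak h_i\fa_\alpha=\fa_\alpha\mathfrak h_i=\mathfrak h_i$ if $i\sim\alpha$. Otherwise $H_i$ and $\Gamma_\alpha$ commute, and so do the two ideals. Now $b$ lies in the product of the $\mathfrak h_i$ with $b_i\neq1$ and the $\fa_\alpha$ with $\alpha\in J$, $b_\alpha\ne1$. These rules allow us to insert the missing factors $\fa_\alpha$.

(2) By descending induction on $J$ we construct compatible locally constant maps $\phi_J\colon L'_JU\backslash G\to\Gamma/\Gamma_J$ which are $Z$-equivariant. A continuous section of $G\to P_J\backslash G$ gives an equivariant map $\phi^0_J$. The maps $(\phi_J^0)^{-1}\phi_K$ for $K\supsetneq J$ define a locally constant map from $P_J\backslash G$ to $\varprojlim_{K\supsetneq J}\Gamma/\Gamma_K$. In the coordinates above, $\Gamma/\Gamma_J$ visibly surjects onto this limit. Lift the map and multiply $\phi_J^0$ by the lift. Finally put $\phi=\phi_\emptyset$.
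\end{proof}

Every $G$ has a $z$-extension $G_1\to G$ \cite{CT}: its kernel is a central induced torus, and $G_1$ has simply connected derived group. It induces surjections onto $G$, $Z$ and each $Z_\alpha$. Hence the product $\fa_J$ is independent of the order for every $G$ and every level.

\subsection{Bruhat cells}
Put $U^w=U\cap n_w^{-1}Un_w$. Let $\Ind_w\sigma$ be the space of locally constant $B$-equivariant functions $BwB\to\sigma$ with compact support modulo $B$. It is a representation of $B$, isomorphic to $C_c^\infty(U^w\backslash U)\otimes\sigma$. The next two lemmas are variants of results in \cite{Vig,AHV}.

\begin{lem}\label{lem:sub}
Let $P=LN$ be a standard parabolic subgroup and $N'\subset N$ a closed subgroup normalized by $L$. Let $\tau$ be a representation of $L$ on which the center of $L$ acts locally finitely. Every subrepresentation $V$ of $\cInd_{LN'}^P\tau=C_c^\infty(N'\backslash N)\otimes\tau$ equals $C_c^\infty(N'\backslash N)\otimes\tau'$ for a subrepresentation $\tau'\subset\tau$.
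\end{lem}
\begin{proof}
For a compact open subgroup $N_0\subset N$, let $\tau(N_0)$ be the set of $x$ with $1_{N'N_0}\otimes x\in V$. The $N_0$-span of a non-zero function supported in $N'N_0$ contains a non-zero fixed vector, which has the form $1_{N'N_0}\otimes x$. Hence $\tau(N_0)$ grows with $N_0$. If a central $z\in L$ strictly contracts $N_0$, then $z\tau(N_0)=\tau(zN_0z^{-1})\subset\tau(N_0)$, and local finiteness gives equality. So $\tau'=\tau(N_0)$ is independent of $N_0$ and $L$-stable, and $V\supset C_c^\infty(N'\backslash N)\otimes\tau'$. The same fixed vector argument shows that $V$ maps to zero in $C_c^\infty(N'\backslash N)\otimes\tau/\tau'$.
\end{proof}

\begin{lem}\label{lem:coinv}
For $\sigma\ne0$, the $U^w$-coinvariants of $\Ind_v\sigma$ are non-zero if and only if $U^w\subset U^v$.
\end{lem}
\begin{proof}
If $U^w\subset U^v$, evaluate at $n_v$. Otherwise no $U$-conjugate of $U^v$ contains $U^w$, as one sees by contracting the conjugating element to $1$ with $S$. Open subgroups of $U^w$ are Zariski dense, so none of them has a fixed point in $U^v\backslash U$. A compact open set $O\subset U^v\backslash U$ is stable under some compact open $K\subset U^w$. Cut $O$ into finitely many open pieces which $K$ permutes without fixing any. The orbits have size divisible by $p$, so $1_O$ vanishes in the coinvariants.
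\end{proof}

For irreducible $\sigma$, the representation $\Ind_w\sigma$ is therefore irreducible and determines $w$. We say that it has \emph{type} $w$. For $\pi\in\cS(G)$, let $m_w(\pi)$ be the sum of $\dim\sigma$ over the constituents $\Ind_w\sigma$ of $\pi|_B$. This is additive in exact sequences.

\section{The category $\cM$ and subquotients of principal series}\label{sec:P}
\subsection{The category $\cM$}
Consider matrices over $R$ with rows and columns indexed by the subsets of $\Delta$, and matrix units $e_{JK}$. Define the subalgebra
\[
E=E_Y=\bigoplus_{J,K\subset\Delta}\fa_{K\setminus J}\,e_{JK}.
\]
In semisimple rank one it is $\left(\begin{smallmatrix}R&\fa_\alpha\\R&R\end{smallmatrix}\right)$. It is generated by the $Re_{JJ}$, $e_{J\cup\alpha,J}$ and $\fa_\alpha e_{J,J\cup\alpha}$ with $\alpha\notin J$. For a left module $M$ put $M_J=e_{JJ}M$. If $Y'\subset Y$, then $E_{Y'}\to E_Y$ is surjective.

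\begin{defn}
$\cM(G)$ is the union, over all levels $Y$, of the categories of finite-dimensional left $E_Y$-modules.
\end{defn}

For a representation $\sigma$ of $\Gamma$, let $\sigma^\square=Ee_{\emptyset\emptyset}\otimes_R\sigma$ be the module of column vectors with entries in $\sigma$. Apply the Artin-Rees lemma to the inclusion of $E$ in the full matrix algebra. It shows that the finite-dimensional $E$-modules are exactly the subquotients of the $\sigma^\square$ with $\sigma$ finite-dimensional.

\subsection{Theorem}
\begin{thm}\label{thm:P}
For every $G$ and $F$ there is an equivalence $\cF\colon\cM(G)\to\cP(G)$ with $\cF(\sigma^\square)=\Ind\sigma$ functorially in $\sigma$.
\end{thm}

The theorem for a $z$-extension $G_1$ implies the theorem for $G$. Indeed, inside $\cM(G_1)$ and $\cP(G_1)$ the two categories consist of the subquotients of the $\sigma^\square$ and of the $\Ind\sigma$, for $\sigma$ factoring through $Z$. So we assume that the derived group is simply connected, and we use only good levels.

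\subsection{The functor}
For $J\subset\Delta$ put
\[
\Pi_J=\{f\in\Ind R\mid f(lg)-f(g)\in\fa_\alpha\ \text{for all }\alpha\in J,\ l\in L'_\alpha,\ g\in G\}.
\]
We have $\Pi_J\fa_{K\setminus J}\subset\Pi_K$. So the space of row vectors $\Pi=\bigoplus_J\Pi_J$ is a right $E$-module with a commuting action of $G$. Define $\cF(M)=\Pi\otimes_EM$. Then $\cF(\sigma^\square)=\Pi_\emptyset\otimes_R\sigma=\Ind\sigma$.

Put $A(w)=\{\alpha\in\Delta\mid s_\alpha w>w\}$. Order $W_0$ totally, refining the length, and filter $\Pi$ by vanishing on the initial unions of cells.

\begin{lem}\label{lem:gr}
The graded piece of $\Pi_J$ at $w$ is $\Ind_w\fa_{J\setminus A(w)}$.
\end{lem}
\begin{proof}
If $\alpha\in J\setminus A(w)$ and $g\in BwB$, then $L'_\alpha g$ meets the smaller cell $Bs_\alpha wB$. So a function in $\Pi_J$ vanishing on that cell has $f(g)\in\fa_\alpha$. Lemma~\ref{lem:ideals}(1) gives one inclusion.

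For the other, since $\Pi_{J\cap A(w)}\fa_{J\setminus A(w)}\subset\Pi_J$, we may assume $J\subset A(w)$. Then $w$ is the unique shortest element of its coset for $P_J$. So $B\backslash BwB$ maps homeomorphically onto its image in $P_J\backslash G$, and this image is disjoint from the image of the earlier cells. Hence any element of $C_c^\infty(B\backslash BwB,R)$ extends to a locally constant $h\colon P_J\backslash G\to R$ vanishing on the earlier cells. Now $\phi h\in\Pi_J$, and $\phi$ takes values in $R^\times$.
\end{proof}

Thus the graded piece of $\Pi$ at $w$ is $C_c^\infty(U^w\backslash U)\otimes e_{A(w)A(w)}E$, which is projective over $E$. It follows that $\cF$ is exact and faithful on all $E$-modules, and that $\cF(M)$ has graded pieces $\Ind_wM_{A(w)}$. Comparing graded pieces shows that $\cF(M)$ does not change when the level is shrunk.

Let $\sigma$ be irreducible. Then $\sigma^\square$ has a filtration with one subquotient for each $Q\subset\Delta(\sigma)$. This subquotient equals $\sigma$ on the support of $\pi(\sigma,Q)$ and vanishes elsewhere. The image of $\Pi_Q\otimes\sigma$ in $\Ind\sigma$ lies in $\Ind_{P_Q}^G\sigma$. Counting lengths, we see that the two are equal, and that $\cF$ sends the subquotient attached to $Q$ to $\pi(\sigma,Q)$. In particular:
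\begin{equation}\label{eq:mw}
\text{for $\pi\in\cS(G)$, the number $m_w(\pi)$ depends only on $A(w)$.}
\end{equation}

\subsection{Subrepresentations}
\begin{prop}\label{prop:lattice}
If $\sigma$ is finite-dimensional, every subrepresentation $\pi\subset\Ind\sigma$ equals $\cF(M)$ for a submodule $M\subset\sigma^\square$.
\end{prop}
\begin{proof}
Let $\Omega$ be a closed union of cells, not containing $BwB$, such that $\Omega\cup BwB$ is closed. By Lemma~\ref{lem:sub}, the functions in $\pi$ vanishing on $\Omega$ restrict on $BwB$ to $\Ind_wM_w$ for a subrepresentation $M_w=M_w(\pi)$ of $\sigma$. Comparing types gives $\dim M_w=m_w(\pi)$. As there are a smallest and a largest $\Omega$, the space $M_w$ does not depend on $\Omega$. We also have
\begin{equation}\label{eq:sum}
M_w(\pi+\pi')=M_w(\pi)+M_w(\pi').
\end{equation}
To see this, let a superscript $\Omega$ denote functions vanishing on $\Omega$. The constituents of $(\pi+\pi')^\Omega/(\pi^\Omega+\pi'^\Omega)$ have types both outside and inside $\Omega$, so this quotient is zero.

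Let $s$ be a simple reflection with $ws>w$. If $f$ is supported on the cells $\ge ws$, then $n_sf$ is supported on the cells $\ge w$. Hence $M_{ws}\subset M_w$. If $A(w)=J$, then $w_Jw_\Delta$ is reached from $w$ by such steps, and $A(w_Jw_\Delta)=J$. By \eqref{eq:mw}, $M_w=M_{w_Jw_\Delta}$. Call this space $M_J$.

Let $\alpha\notin J$ and $w=w_{J\cup\alpha}w_\Delta$. Then $s_\alpha w=ws>w$ for a simple reflection $s$, and $A(ws)=J$. So $M_J\subset M_{J\cup\alpha}$. We claim that $\fa_\alpha M_{J\cup\alpha}\subset M_J$. Let $P_s=L_sN_s$ be the parabolic subgroup attached to $s$. Restrict the functions in $\pi$ supported on the cells $\ge w$ to $BwP_s=P_\alpha n_wN_s$. By Lemma~\ref{lem:sub} the image is $C_c^\infty(N'\backslash N_s)\otimes\tau$, where $N'=N_s\cap U^w$ and $\tau$ is a subrepresentation of $\Ind_{B\cap L_\alpha}^{L_\alpha}\sigma$. We have $M_w=\{h(1)\mid h\in\tau\}$, and any $h\in\tau$ with $h(1)=0$ takes its values in $M_{ws}$. Apply this to $(u-1)h$ with $u\in U\cap L_\alpha$. It follows that $U\cap L_\alpha$, and hence $L'_\alpha$, acts trivially on the image of $\tau$ in $\Ind_{B\cap L_\alpha}^{L_\alpha}(\sigma/M_{ws})$. So $(z-1)h(1)\in M_{ws}$ for $z\in Z_\alpha$, as claimed.

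Thus $M=\bigoplus M_J$ is a submodule of $\sigma^\square$. By \eqref{eq:sum}, the representations $\pi$, $\cF(M)$ and $\pi+\cF(M)$ have the same graded pieces, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Every $M\in\cM(G)$ is a subquotient of some $\sigma^\square$. By exactness and Proposition~\ref{prop:lattice}, the essential image of $\cF$ is $\cP(G)$, and every subrepresentation of $\cF(M)$ comes from a submodule of $M$. Applying this to the graph of a morphism shows that $\cF$ is full.
\end{proof}

\subsection{Hecke modules}
We now locate Abe's category, using his theorem.
\begin{prop}\label{prop:Abe}
For $Y=Z\cap I(1)$, the functor $\cF$ identifies the finite-dimensional $E_Y$-modules with $\mathcal C_{G,\mathrm f}$.
\end{prop}
\begin{proof}
We must show that $\mathcal C_{G,\mathrm f}$ consists of the subquotients of the $\Ind\sigma$, with $\sigma$ a finite-dimensional $R$-module. By \cite[Section~4]{Abe}, the functor $-\otimes_{\mathcal H}\cInd_{I(1)}^G\one$ is exact on $\mathcal C_{\mathrm f}$, and it matches simple modules with the irreducible objects of $\cS(G)$. So for $\pi\in\cS(G)$ the length of $\pi^{I(1)}$ is at most that of $\pi$, with equality if and only if $\pi\in\mathcal C_{G,\mathrm f}$. Equality passes to subquotients. It holds for $\Ind\sigma$, because $(\Ind\sigma)^{I(1)}$ is an exact functor of the $R$-module $\sigma$.

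Conversely, let $M\in\mathcal C_{\mathrm f}$. By \cite[Sections~3.3, 3.4, 3.7 and 3.8]{Abe}, $M$ is a quotient of a finite sum of the bimodules denoted there by $n_wC[\Lambda(1)]\otimes_{\mathcal A}\mathcal H$, and each of these embeds in $(\Ind R)^{I(1)}$. By the Artin-Rees lemma, $M$ is a subquotient of $(\Ind\sigma)^{I(1)}$ for a finite-dimensional $R$-module $\sigma$. Now apply the exact functor above.
\end{proof}

\section{The category $\cD$ and groups of small rank}\label{sec:D}
In this section $F\ne\Q_p$, and $G$ is split with simply connected derived group. Write $T=Z$. Choose characters $\omega_\alpha$ of $T$ dual to the simple coroots, and put $T'=\bigcap\ker\omega_\alpha$. Then $T=\prod_\alpha\alpha^\vee(F^\times)\times T'$.

Let $\mu$ be the group of $p$-power roots of unity in $F$, with a fixed generator $\zeta$. Let $(x,y)\in\mu$ be the Hilbert symbol, and $\{x,y\}\in\mathbb F_p$ its exponent modulo $p$. If $\mu=1$ we put $\{x,y\}=0$. If $\mu\ne1$, then $F$ has characteristic zero, and $\{\,,\}$ is a non-degenerate skew-symmetric form on $F^\times/F^{\times p}$, a space of dimension at least $3$.

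\subsection{The category $\cD$}
\begin{defn}
A \emph{cube} is a family $(M_J)_{J\subset\Delta}$ of finite-dimensional representations of $T$, together with linear maps
\[
u_\alpha\colon M_J\to M_{J\cup\alpha},\qquad c_\alpha,\ v_\alpha(x)\colon M_{J\cup\alpha}\to M_J\qquad(\alpha\notin J,\ x\in F^\times).
\]
We require that $u_\alpha$ and $c_\alpha$ be $T$-equivariant, that $v_\alpha(x)=0$ for $x$ near $1$, that $c_\alpha=0$ if $\mu=1$, and that
\begin{equation}\label{eq:edge}
\begin{gathered}
u_\alpha v_\alpha(x)=\alpha^\vee(x)-1,\quad v_\alpha(x)u_\alpha=\alpha^\vee(x)-1,\quad u_\alpha c_\alpha=0,\quad c_\alpha u_\alpha=0,\\
v_\alpha(x)+\alpha^\vee(x)v_\alpha(y)=v_\alpha(xy)+\{x,y\}c_\alpha,\\
tv_\alpha(x)t^{-1}=v_\alpha(x)+\{\alpha(t),x\}c_\alpha\qquad(t\in T).
\end{gathered}
\end{equation}
The full subcategory $\cD(G)$ consists of the cubes which satisfy the following on every two-dimensional face, with directions $\alpha\ne\beta$.
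\begin{itemize}
\item $u_\alpha$ commutes with $u_\beta$, $v_\beta(y)$ and $c_\beta$.
\item $c_\alpha$ commutes with $v_\beta(y)$ and $c_\beta$.
\item There is a $T$-equivariant map $c_{\alpha\beta}$, zero if $\alpha$ and $\beta$ are orthogonal, with
\begin{equation}\label{eq:face}
[v_\alpha(x),v_\beta(y)]=\{x,y\}\,\alpha^\vee(x)\beta^\vee(y)\,c_{\alpha\beta}.
\end{equation}
\end{itemize}
\end{defn}

If $\mu=1$ we take $c_{\alpha\beta}=0$. Otherwise $c_{\alpha\beta}=c_{\beta\alpha}$ is determined by \eqref{eq:face}. So $\cD(G)$ is closed under direct sums and subquotients. The relations imply
\begin{equation}\label{eq:conseq}
\alpha^\vee(x)c_\alpha=c_\alpha,\qquad u_\alpha c_{\alpha\beta}=\langle\beta,\alpha^\vee\rangle c_\beta .
\end{equation}
For the second identity, apply $u_\alpha$ to \eqref{eq:face}. Note also that $p$-th powers in $T$ act as endomorphisms of any cube.

Let $N$ be a cube for $L_D$, where $D\subset\Delta$. Define $\ind N$ by $(\ind N)_J=N_{J\cap D}$, with $u_\beta=1$, $v_\beta(x)=\beta^\vee(x)-1$ and $c_\beta=0$ for $\beta\notin D$. If $N\in\cD(L_D)$, then $\ind N\in\cD(G)$, with $c_{\beta\alpha}=\langle\alpha,\beta^\vee\rangle c_\alpha$ for $\alpha\in D$, $\beta\notin D$. For $M\in\cD(G)$ and $\beta\in\Delta$, let $M^-_\beta$ and $M^+_\beta$ be the restrictions of $M$ to the faces $\beta\notin J$ and $\beta\in J$. The map $u_\beta$ defines morphisms
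\begin{equation}\label{eq:adj}
\ind M_\beta^-\to M\to\ind M^+_\beta ,
\end{equation}
which are the identity on the respective faces.

\subsection{Reductions}
Parabolic induction $\Ind_J=\Ind_{P_J}^G$ is fully faithful. Its left adjoint $\sL_J$ is the functor of $N_J$-coinvariants. Its right adjoint $\sR_J$ is given on admissible representations by ordinary parts \cite{Eme,AHV}. By \cite[Theorem~1.1]{AHV}, $\sR_J\pi(\chi,Q)\ne0$ if and only if $Q\subset J$, and $\sL_J\pi(\chi,Q)\ne0$ if and only if $\Delta(\chi)\subset J\cup Q$. When non-zero, both equal the representation $\pi(\chi,Q\cap J)$ of $L_J$. In particular both functors send $\cS(G)$ to $\cS(L_J)$.

The next lemma is close to the computations in \cite{Hau1,Hau2,Hey}. We give a proof valid in all characteristics.

\begin{lem}\label{lem:exact}
$\sL_J$ and $\sR_J$ are exact on $\cS(G)$.
\end{lem}
\begin{proof}
Since $F\neq\Q_p$, each compact open subgroup of $F$ has a subgroup, and an overgroup, with quotient $(\Z/p)^2$. Let $P=LN$ be a standard parabolic subgroup.

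\emph{Ordinary parts.} For a representation $V$ of $N$ put $O^i(V)=\varinjlim H^i(N_0,V)$. The limit is over compact open subgroups, along corestriction. This is a $\delta$-functor, and on admissible representations of $G$ the functor $O^0$ is that of ordinary parts \cite{Eme,Hau2}. It suffices to show $O^1(\Ind_w\chi)=0$.

This is a non-degenerate module over $C_c^\infty(U^wN\backslash U)$. Its stalks are the spaces $O^1(C_c^\infty(N'\backslash N))$, with $N'$ conjugate to $N\cap U^w$. By Shapiro's lemma such a stalk is $\varinjlim\Hom(N'_0,C)$, taken over compact open $N'_0\subset N'$ along corestriction. If $N'\neq1$, it has a central subgroup $A\cong F$. Choose $A_1\subset A$ containing $A\cap N_0'$ with quotient $(\Z/p)^2$. The corestriction of $\lambda$ to $N'_0A_1$ is $g\mapsto\lambda(g^{p^2})=p\lambda(g^p)=0$.

\emph{Coinvariants.} It suffices to show that $V'_N\to V_N$ is injective for every extension $0\to V'\to V\to\Ind_w\chi\to0$ of representations of $B$. We may assume that $N$ acts trivially on $V'$.

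Suppose that $N\subset U^w$. A central $z\in L$ which strictly contracts $N$ acts on $\Ind_w\chi$ by a scalar. So the stabilizer in $N$ of a vector of $V$ is normalized by $z$. Being open, it equals $N$, and we are done.

Suppose that $N\not\subset U^w$. Then $(\Ind_w\chi)_N=0$ by Lemma~\ref{lem:coinv}. Filter $N$ by normal subgroups $N^{(i)}$ of $B$, adding one root group at a time in order of decreasing height. Let $j$ be minimal with $N^{(j)}\not\subset U^w$. By induction on $i<j$, the group $N^{(i)}$ acts trivially on $V$: for $a\in N^{(i)}$, the map $a-1\colon\Ind_w\chi\to V'$ is $N$-equivariant, hence zero. As a representation of $A=N^{(j)}/N^{(j-1)}\cong F$, the space $\Ind_w\chi$ is a sum of copies of $C_c^\infty(A)$. For the homology of the abstract group we have $H_0(A,C_c^\infty(A))=0$ and $H_1(A,C_c^\infty(A))=\varinjlim A_0\otimes C$. The limit is along transfers to smaller compact open subgroups, and it vanishes as above. Hence $V_A=V'$, and so $V_N=V'$.
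\end{proof}

\begin{lem}\label{lem:min}
Let $\Delta\neq\emptyset$. Let $\mathcal Q\subset\cS(G)$ be closed under direct sums and subquotients, and suppose that it contains $\Ind_J\cS(L_J)$ for all $J\ne\Delta$. An object $\pi\notin\mathcal Q$ of minimal length has socle $\St\otimes\chi$ and cosocle $\chi'$, for characters $\chi,\chi'$ of $G$.
\end{lem}
\begin{proof}
By minimality the socle and cosocle are irreducible. Let $J\ne\Delta$. If $\sL_J$ does not kill the socle, then by exactness $\pi$ embeds in $\Ind_J\sL_J\pi$. If $\sR_J$ does not kill the cosocle, then $\pi$ is a quotient of $\Ind_J\sR_J\pi$. Both are impossible, and the formulas above give the result.
\end{proof}

\subsection{Cohomology of the Steinberg representation}
The groups $\Ext_G$ are taken in smooth representations. For trivial $V$ and complex coefficients, the following vanishing is due to Dat and Orlik \cite{Dat,Orl}.

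\begin{lem}\label{lem:vanish}
$\Ext^i_G(\one,\St\otimes V)=0$ for $i<\#\Delta$ and every representation $V$.
\end{lem}
\begin{proof}
Let $\Lambda\subset T$ be a cocompact lattice with a basis $(z_j)$ consisting of central elements and of elements $z_\alpha$ for $\alpha\in\Delta$. Here $z_\alpha$ is the value at a uniformizer of a positive multiple of the fundamental coweight. Put $H=U\Lambda$ and $W=\St\otimes V$. Tensor $0\to\one\to\Ind_H^G\one\to V'\to0$ with $W$. Since $G/H$ is compact, we get an exact sequence
\[
\Ext_G^{i-1}(\one,W\otimes V')\to\Ext_G^i(\one,W)\to\Ext^i_H(\one,W).
\]
By induction on $i$, it suffices to show that the last group vanishes.

Let $U_0\subset U$ be a compact open subgroup with $z_jU_0z_j^{-1}\subset U_0$ for all $j$. Right multiplication by the $z_j^{-1}$ gives commuting endomorphisms of $C[H/U_0]$, and inverting them yields $C[H/U]=C[\Lambda]$. Koszul homology with respect to the $z_j^{-1}-1$ is unchanged by this localization. So the Koszul complex of $C[H/U_0]$ resolves $\one$. As $\St|_B=C_c^\infty(U)$, the representation $W$ is $U_0$-acyclic. Hence $\Ext_H^*(\one,W)$ is the Koszul cohomology of $W^{U_0}$. Localizing again, it equals $H^*(\Lambda,W)$.

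The space $C_c^\infty(U_\alpha)$ is torsion-free, hence flat, over $C[z_\alpha^{\pm1}]$, and $z_\beta$ acts trivially on it for $\beta\ne\alpha$. As a representation of $\Lambda$, $W$ is the tensor product of $\bigotimes_{\alpha\in\Delta}C_c^\infty(U_\alpha)$ with another representation. So it is flat over the group algebra of $\langle z_\alpha\rangle_{\alpha\in\Delta}$, and $H^i(\Lambda,W)=0$ for $i<\#\Delta$.
\end{proof}

Now let $\Delta=\{\alpha_1,\alpha_2\}$. Let $\theta=\sum_k\lambda_k\otimes\lambda'_k\colon F^\times\times F^\times\to C$, where the $\lambda_k,\lambda'_k$ are finitely many smooth homomorphisms. Induce the class $\sum(\lambda_k\circ\omega_1)\cup(\lambda'_k\circ\omega_2)\in\Ext_T^2(\one,\one)$ to $G$. Composing with $\one\to\Ind\one$ and $\Ind\one\to\St$ gives $[\theta]\in\Ext^2_G(\one,\St)$.

\begin{lem}\label{lem:symbol}
Suppose that $[\theta]=0$. If $\alpha_1$ and $\alpha_2$ are orthogonal, then $\theta=0$. Otherwise $\theta$ is a scalar multiple of $\{\,,\}$.
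\end{lem}
\begin{proof}
By Moore's theorem on continuous Steinberg symbols \cite{Moo}, in the second case it suffices to show $\theta(t,1-t)=0$ for $t\ne0,1$. We restrict to $G'$ and use the cohomology of abstract groups. Interchanging the roots transposes $\theta$ up to sign, so in the second case we may assume $\langle\alpha_1,\alpha_2^\vee\rangle=-1$.

\emph{Step 1: the building.} Let $V_i$ be the Weyl module of highest weight $\omega_i$, and $X_i$ the orbit of its highest weight line. The spherical building is the graph with vertices $X_1\sqcup X_2$ and with edges, or chambers, $G/B$. The vertices of the standard apartment $A$ are the lines $Fv_r$, with $r$ an extremal weight and $v_r$ a generator in the Chevalley lattice. Let $\mathcal Z$ be the space of $1$-cycles over $C$. Then $\St$ maps to $\mathcal Z^*$.

For a chamber $y$ of $A$, let $U_y$ be the unipotent radical of its stabilizer. By the Solomon-Tits theorem, $\mathcal Z$ is free over $C[U_y]$ on the cycle $A$. So $H^1(U_y,\mathcal Z^*)=0$. Let $y,y'$ be chambers of $A$ meeting in a vertex $v$, and put $N_v=U_y\cap U_{y'}$. Keeping only the chambers through $v$ sends the basis $(uA)_{u\in U_y/N_v}$ of $\mathcal Z_{N_v}$ to the independent elements $\pm([y]-[uy'])$. Hence an $N_v$-invariant element of $\mathcal Z^*$ kills every cycle avoiding $v$.

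\emph{Step 2: an identity.} A \emph{section} is a choice of a non-zero vector in each line of $X_i$. Fix continuous sections $\phi_i$, and put $k_i(g)=g\phi_i/\phi_i$, a function $X_i\to F^\times$. Up to sign, $[\theta]$ is represented by $\kappa(g,h)=\theta(k_1(g),gk_2(h))$. By assumption $\kappa=d\eta$ for a cochain $\eta$ with values in $\mathcal Z^*$.

Each $U_y$-orbit in $X_i$ contains exactly one line $Fv_r$. So there is a unique $U_y$-invariant section $\phi_i^y$ containing all the $v_r$. Put $\psi_i^y=\phi_i^y/\phi_i$. For $u\in U_y$ we have $k_i(u)=\psi_i^y/u\psi^y_i$. Therefore the cochain $u\mapsto\theta(\psi_1^y,k_2(u))$ on $U_y$ has coboundary $-\kappa$, and there is $e^y\in\mathcal Z^*$ with
\[
\eta(u)+\theta(\psi_1^y,k_2(u))=(u-1)e^y\qquad(u\in U_y).
\]
For $y,y',v$ as above, $\psi_1^y/\psi_1^{y'}$ is $N_v$-invariant. Subtracting the two equations shows that $e^y-e^{y'}+\theta(\psi_1^y/\psi_1^{y'},\psi_2^y)$ is $N_v$-invariant. Sum over the consecutive chambers $y_k$ of $A$. We find that the function
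\[
\mathcal E=\sum_k\theta\bigl(\psi_1^{y_k}/\psi_1^{y_{k+1}},\ \psi_2^{y_k}\bigr)
\]
on chambers kills every cycle avoiding all the vertices of $A$. The first arguments have product $1$, so $\mathcal E$ does not depend on the $\phi_i$.

In the orthogonal case, $G/B=\mathbb P^1\times\mathbb P^1$ and $\mathcal E(a,b)=\pm\theta(\pm a,\pm b)$ for $a,b\in F^\times$, with fixed signs. The cycle $([a]-[1])\times([b]-[1])$ gives $\theta(a,b)=0$.

\emph{Step 3: test cycles.} In the remaining cases choose roots $\gamma_1,\gamma_2,\gamma_3$ as follows.
\[
\begin{array}{c|l|l}
A_2&\gamma_1=\alpha_1,\ \gamma_3=\alpha_2&\gamma_2=\gamma_1+\gamma_3\\
B_2&\gamma_1\perp\gamma_3,\text{ both long}&2\gamma_2=\gamma_1+\gamma_3\\
G_2&\gamma_1\perp\gamma_3,\ \gamma_1\text{ short},\ \gamma_3\text{ long}&2\gamma_2=3\gamma_1+\gamma_3
\end{array}
\]
Fix $b\in F^\times$, and put $g(z)=x_{\gamma_3}(b)x_{\gamma_2}(z)x_{\gamma_1}(1)$. This element lies in some $U_y$. So if it sends a vertex $r$ of $A$ into $A$, it fixes $r$. This happens exactly when $r$ pairs non-negatively with $\gamma_1$ and $\gamma_3$. In that case $r$ pairs positively with $\gamma_2$, so $x_{\gamma_2}(z)$ acts trivially on the chambers through $r$. Consequently $g(z)A-g(z')A$ avoids the vertices of $A$, and $\mathcal E(g(z)A)$ is independent of $z$.

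\emph{Step 4: evaluation.} Write $g=g(z)$. Let $\delta_r^y$ be the coefficient in $gv_r$ of the weight which is lowest for $y$ among the weights that occur. This weight is extremal. For a chamber $(r_1,r_2)$ of $A$ we have
\begin{equation}\label{eq:E}
\mathcal E(g(r_1,r_2))=\sum_k\theta\bigl(\delta_{r_1}^{y_k}/\delta_{r_1}^{y_{k+1}},\ \delta_{r_2}^{y_k}\bigr).
\end{equation}
All coefficients of $g$ between extremal weights are constants times powers of $z$, with one exception $P$. For $A_2$, the matrix $g$ is unipotent with entries $g_{12}=1$, $g_{13}=z$, $g_{23}=b$. Here $P$ is the coefficient in $V_2$ from $r=e_2\wedge e_3$ to $r'=e_1\wedge e_2$. For $B_2$ and $G_2$, two different monomials have the same weight only if this weight lies in $2\gamma_2$ plus the cone spanned by $\gamma_1,\gamma_3$. By comparing lengths, this occurs only in $V_2$, from $r=-\gamma_2$ to $r'=\gamma_2$.

Let $r_\pm$ and $r'_\pm$ be the vertices of $A$ adjacent to $r$ and $r'$. Following root strings, the matrix of coefficients of $g$ from $v_{r_\pm}$ to $v_{r'_\pm}$ is, up to order,
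\[
\begin{pmatrix}1&z\\1&b\end{pmatrix}\ \text{ for $A_2$},\qquad
\begin{pmatrix}\pm z&\pm1\\\pm b&\pm z\end{pmatrix}\ \text{ for $B_2$ and $G_2$}.
\]
The map $V_2\to\bigwedge^2V_1$ sends $v_r$ to $\pm v_{r_+}\wedge v_{r_-}$, so $P$ is the determinant up to sign. Thus $P=\pm b(1-t)$, where $t$ is the ratio of the two diagonal products. We have $t=z/b$ for $A_2$ and $t=\pm z^2/b$ otherwise.

Assume $z\ne0$ and $t\ne1$. The coefficients of $gv_r$ at the two neighbors of $r'$ in its $W_0$-orbit are non-zero. Up to sign they are $1,1$ for $A_2$, they are $1,b$ for $B_2$, and they are $1,zb$ for $G_2$. So $\delta_r^y$ is the coefficient $P$ exactly for the two chambers $y$ opposite to those through $r'$. In \eqref{eq:E} these two terms telescope. Taking the difference for the two chambers through $r$ gives $\pm\theta(t,P)$. Therefore
\[
\mathcal E(g(z)A)=\pm\theta(t,1-t)+q(z),
\]
where $q(z)$ is a sum of terms $\pm\theta(cz^i,c'z^j)$. In particular $q(z)$ depends only on $z$ modulo $F^{\times p}$. For small $z$ we have $\theta(t,1-t)=0$, and every class modulo $F^{\times p}$ contains small elements. By Step~3, $q$ is constant and $\theta(t,1-t)=0$ for all $z$. Varying $b$ gives all $t$.
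\end{proof}

\subsection{Rank one}\label{ss:one}
Kubota's cover \cite{Kub} of $\GL_2(F)$ by $\mu$ splits over the unipotent subgroups and over $\mathrm{diag}(1,*)$. With a suitable normalization, $\alpha^\vee(x)$ has lifts $h(x)$ satisfying
\[
h(x)h(y)=(x,y)h(xy),\qquad th(x)t^{-1}=(\alpha(t),x)h(x).
\]
By Moore \cite{Moo}, the cover of $\SL_2(F)$ by all roots of unity in $F$ is the universal topological central extension. So the cover of $\SL_2(F)$ by $\mu$ is perfect, and its topological central extensions by the discrete group $C$ split.

Suppose that the simple roots of $G$ are pairwise orthogonal. The representation of highest weight $\omega_\alpha$ is a homomorphism $G\to\GL_2$. Pulling back for all $\alpha$ gives a cover $\widetilde G$ by $\mu^\Delta$. Its torus is $\widetilde T=(\prod_\alpha\widetilde T_\alpha)\rtimes T'$, where $\widetilde T_\alpha$ is generated by the $h_\alpha(x)$ and the $\alpha$-th copy of $\mu$.

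The construction and proof of Theorem~\ref{thm:P} apply to $\widetilde G$, with $Z=\widetilde T$ and $Z_\alpha=\widetilde T_\alpha$. Indeed, small congruence subgroups of $T$ lift to central good levels with $H=1$. The $\#\mu$-th powers in $\widetilde T$ are central and replace $S$. Irreducible representations of $\widetilde T$ are trivial on the $p$-group $\mu^\Delta$, so the classification is that for $G$.

Write $E$ for the algebra of $\widetilde G$. It is the crossed product with $T'$ of the tensor product of the rank one algebras. A left linear map out of the augmentation ideal of $\widetilde T_\alpha$ is the same as a $1$-cocycle. Hence $\cD(G)$ is the category of $E$-modules on which $\mu^\Delta$ acts trivially, with $v_\alpha(x)$ and $c_\alpha$ the actions of $h_\alpha(x)-1$ and $\zeta-1$. We obtain an exact fully faithful functor
\[
\cF\colon\cD(G)\to\cS(G),
\]
whose image is closed under subquotients.

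\begin{prop}\label{prop:one}
If $\Delta=\{\alpha\}$, this functor is an equivalence.
\end{prop}
\begin{proof}
Let $\pi$ be of minimal length outside the image. By Lemma~\ref{lem:min} and a twist, it has cosocle $\one$ and socle $\St\otimes\chi$. We use the same symbols for the corresponding simple modules. Put $\Ext_E^i=\varinjlim_Y\Ext^i_{E_Y}$. We claim that
\begin{equation}\label{eq:comp}
\Ext^i_E(\one,\St\otimes\chi)\to\Ext^i_{\widetilde G}(\one,\St\otimes\chi)
\end{equation}
is surjective for $i=1$ and injective for $i=2$.

Grant this. By minimality, $\pi/\mathrm{soc}\,\pi=\cF(M)$ for an extension $0\to N\to M\to\one\to0$. Also by minimality, the restriction of the class of $\pi$ to $\cF(N)$ comes from $\Ext^1_E(N,\St\otimes\chi)$. Chasing the two long exact sequences shows that the class of $\pi$ comes from $\Ext_E^1(M,\St\otimes\chi)$. This is a contradiction.

To prove the claim, write $\Gamma=\Gamma_\alpha\rtimes\Gamma'$. The functor $\sigma\mapsto\sigma^\square$ is right adjoint to $M\mapsto M_{\{\alpha\}}$ and left adjoint to $M\mapsto M_\emptyset$. So $\Ext^i_{E_Y}(\one,\chi^\square)=H^i(\Gamma,\chi)$. The sequence
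\[
0\to\fa_\alpha^\square\to Ee_{\{\alpha\}\{\alpha\}}\to C[\Gamma']\to0
\]
shows that $\Ext^{>0}_{E_Y}(C[\Gamma'],\chi)=0$, whence $\Ext_{E_Y}^i(\one,\chi)=H^i(\Gamma',\chi)$. Inflation from $\Gamma'$ is split injective. So every class in the source of \eqref{eq:comp} comes from some $\theta\in H^i(\Gamma,\chi)$ with $\theta|_{\Gamma'}=0$.

On the group side, $\Ext^i(\one,-)$ maps to continuous cohomology, bijectively for $i\le1$ and hence injectively for $i=2$. A topological extension of $\widetilde G=\widetilde G'\rtimes T'$ by $\chi$ splits uniquely over $\widetilde G'$, and the image of the splitting is normal. So the restriction $H^2(\widetilde G,\chi)\to H^2(T',\chi)$ is injective. It factors through $H^2(\widetilde G,\Ind\chi)$. Therefore $H^1(\widetilde G,\St\otimes\chi)$ is a quotient of $H^1(\widetilde G,\Ind\chi)=H^1(\widetilde B,\chi)=H^1(\widetilde T,\chi)$, which proves surjectivity.

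If $i=2$ and $\theta$ dies in $H^2(\widetilde G,\St\otimes\chi)$, its image in $H^2(\widetilde G,\Ind\chi)$ comes from a class $\Theta\in H^2(\widetilde G,\chi)$. Evaluating at $1$ gives $\Theta|_{\widetilde T}=\theta$. So $\Theta|_{T'}=0$, and $\Theta=0$. Thus $\theta$ vanishes on $\widetilde T$, and by inflation-restriction it vanishes at some smaller level.
\end{proof}

\subsection{The cube of a representation}
Return to general $\Delta$. For a face $f=\{J'\mid K\subset J'\subset J\}$ with direction $D=J\setminus K$, put
\[
\Phi_f=\sL_D\circ\sR_J\colon\cS(G)\to\cS(L_J)\to\cS(L_D).
\]
This functor is exact, and $\Phi_f\Ind_D=\mathrm{id}$. It kills exactly those irreducible representations whose support misses $f$. Both arrows in
\[
\pi\leftarrow\Ind_J\sR_J\pi\to\Ind_D\Phi_f\pi
\]
become isomorphisms under $\Phi_f$. This gives the following \emph{rigidity}: if two exact functors vanish on $\ker\Phi_f$, then any isomorphism between their composites with $\Ind_D$ extends uniquely to an isomorphism between the functors. For $D\ne\Delta$, the same holds on any subcategory $\mathcal Q$ as in Lemma~\ref{lem:min}.

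By rigidity, for $f'\subset f$ the functor $\Phi_{f'}$ is canonically the composite of $\Phi_f$ with the corresponding face functor of $L_D$. These identifications are transitive, by uniqueness. In rank one, rigidity identifies the two components of $\cF^{-1}$ with the two vertex functors.

We can therefore define a cube $\Phi(\pi)$. At a vertex $J$ it is $\Phi_{\{J\}}\pi$. On an edge $e$ it is the object corresponding to $\Phi_e\pi$ under Proposition~\ref{prop:one}. The functor $\Phi$ is exact and faithful, and
\begin{equation}\label{eq:Phi}
\Phi(\pi)|_f=\Phi(\Phi_f\pi),\qquad\Phi(\Ind_D\tau)=\ind\Phi(\tau).
\end{equation}
For the second formula we may assume $D=\Delta\setminus\beta$. On the two faces with direction $D$ it follows from the first. Let $e$ be the edge from $J$ to $J\cup\beta$. The functors $\Phi_e\Ind_D$ and $\Ind_{B\cap L_\beta}^{L_\beta}\Phi_{\{J\}}$ vanish on $\ker\Phi_{\{J\}}$ and agree on principal series. So they agree by rigidity, compatibly with the identifications at the vertices.

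\begin{lem}\label{lem:full}
Every subcube $N\subset\Phi(\pi)$ comes from a subrepresentation of $\pi$. Hence $\Phi$ is fully faithful, and its image is closed under subquotients.
\end{lem}
\begin{proof}
We use induction on $\#\Delta$, and may assume $\#\Delta\ge2$. Let $D=\Delta\setminus\beta$. The restriction of $N$ to the face $\beta\notin J$ comes from some $\tau\subset\sR_D\pi$. By \eqref{eq:Phi}, the image of $\Ind_D\tau\to\pi$ has its cube inside $N$, and agrees with $N$ on that face. Dividing by these images for all $\beta$, we may assume that $N$ is concentrated at the vertex $\Delta$.

Dually, the restriction of $N$ to the face $\beta\in J$ comes from some $\tau'\subset\sL_D\pi$. Replace $\pi$ by the intersection of the kernels of the maps $\pi\to\Ind_D(\sL_D\pi/\tau')$. Then $\Phi(\pi)$ agrees with $N$ outside the vertex $\emptyset$. So every constituent of $\pi$ is a character or a twist of $\St$. By Lemma~\ref{lem:vanish} with $i=1$, there is a subrepresentation whose constituents are precisely the characters. Its cube is $N$. Fullness follows by considering graphs.
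\end{proof}

Let $\#\Delta\ge2$, and consider two exact sequences in $\cS(G)$, with $\chi,\chi'$ characters of $G$:
\begin{equation}\label{eq:pair}
0\to\St\otimes\chi\to\pi'\to\pi_0\to0,\qquad0\to\pi_0\to\pi''\to\chi'\to0 .
\end{equation}
The cubes $\Phi(\pi')$ and $\Phi(\pi_0)$ agree away from $\emptyset$, and $\Phi(\pi'')$ and $\Phi(\pi_0)$ agree away from $\Delta$. No edge joins these two vertices. So there is a unique cube $M$ with subcube $\Phi(\pi')$ and quotient $\Phi(\pi'')$, compatibly with $\Phi(\pi_0)$. We call it the \emph{glued cube}. The Yoneda product of \eqref{eq:pair} vanishes exactly when $\pi'$ and $\pi''$ glue to a representation. By Lemma~\ref{lem:full}:
\begin{equation}\label{eq:obs}
\text{$M$ is in the image of $\Phi$ if and only if this product is zero in $\Ext_G^2(\chi',\St\otimes\chi)$.}
\end{equation}

\begin{lem}\label{lem:minD}
Let $\#\Delta\ge2$, and suppose that $\cD(L_J)$ lies in the image of $\Phi$ for all $J\ne\Delta$. An object $M\in\cD(G)$ of minimal dimension outside the image of $\Phi$ is a glued cube, and is generated by one vector of $M_\Delta$.
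\end{lem}
\begin{proof}
By minimality, $M$ has simple socle and cosocle. By \eqref{eq:Phi}, neither map in \eqref{eq:adj} can exhibit $M$ as a quotient or a subobject. So the socle is concentrated at $\emptyset$ and the cosocle at $\Delta$. By \eqref{eq:edge} they are given by characters trivial on the coroots, so they are $\Phi(\St\otimes\chi)$ and $\Phi(\chi')$. The radical of $M$ and the quotient by the socle are in the image, and give \eqref{eq:pair}.
\end{proof}

\subsection{Rank two}
Let $\Delta=\{\alpha,\beta\}$. We abbreviate $\alpha^\vee(x)$ and $\beta^\vee(y)$ to $\bar x$ and $\bar y$.

\begin{prop}\label{prop:exist}
Every object of $\cD(G)$ is in the image of $\Phi$.
\end{prop}
\begin{proof}
Suppose first that the roots are orthogonal, so that we have the functor $\cF$ of Section~\ref{ss:one}. The sum $\Pi_\emptyset\oplus\Pi_{\{\alpha\}}$ is induced from the module $\Pi$ of the Levi subgroup attached to $\alpha$. Hence $\cF(\ind N)=\Ind_{\{\alpha\}}\cF(N)$, and likewise for $\beta$. So the image of $\cF$ is a subcategory as in Lemma~\ref{lem:min}. Rigidity on this subcategory, applied to the edges and vertices, gives $\Phi\cF(M)\cong M$.

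Now let the roots be adjacent, with $\langle\beta,\alpha^\vee\rangle=-1$. Fix a deep congruence level. Let $P$ be the infinite-dimensional object of that level which satisfies the relations of $\cD(G)$ and is freely generated by a vector $m\in P_\Delta$. We claim that
\begin{equation}\label{eq:inj}
(u_\alpha,u_\beta)\colon P_\emptyset\to P_{\{\alpha\}}\oplus P_{\{\beta\}}\quad\text{is injective.}
\end{equation}

Map $P$ to the objects induced from the free objects of rank one. This shows that $P_\Delta=Rm$ is free. If $\mu\ne1$, it also shows that the annihilator of $c_\alpha m$ in $R$ is $\fa_\alpha$, and likewise for $\beta$. Indeed, write $\widetilde R$ and $\widetilde\fa_\alpha$ for the group ring and ideal of the rank one cover. The free object of rank one has components $\widetilde\fa_\alpha/(\zeta-1)\widetilde\fa_\alpha$ and $R$, and $(\zeta-1)\widetilde R/(\zeta-1)\widetilde\fa_\alpha\cong R/\fa_\alpha$.

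By \eqref{eq:conseq}, $c_\beta m=-u_\alpha c_{\alpha\beta}m$. Hence $c_\alpha c_\beta m=0$ and $v_\alpha(x)c_\beta m=(1-\bar x)c_{\alpha\beta}m$. Let $R'$ be the image of $C[T']$ in $R$. Using \eqref{eq:edge} and \eqref{eq:face}, we can therefore write every element of $P_\emptyset$ as
\[
\xi=\sum_{x,y}r_{x,y}v_\alpha(x)v_\beta(y)m+\sum_yr_yc_\alpha v_\beta(y)m+rc_{\alpha\beta}m .
\]
Here $r\in R$ and $r_{x,y},r_y\in R'$, and $x,y$ run through the non-trivial classes of $F^\times$ modulo the level.

Suppose that $u_\alpha\xi=u_\beta\xi=0$. Then $\sum r_{x,y}(\bar x-1)(\bar y-1)m=u_\alpha u_\beta\xi=0$, so all $r_{x,y}$ vanish. This suffices if $\mu=1$. Otherwise $u_\alpha\xi=-rc_\beta m$, so $r\in\fa_\beta$. Since
\[
(\bar y-1)c_{\alpha\beta}m=v_\beta(y)u_\beta c_{\alpha\beta}m=\langle\alpha,\beta^\vee\rangle c_\alpha v_\beta(y)m,
\]
we can absorb the last term of $\xi$ in the second sum. Then $u_\beta\xi=\sum r_y(\bar y-1)c_\alpha m=0$ forces all $r_y$ to vanish. This proves \eqref{eq:inj}.

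So $P$ embeds in $\ind P_\alpha^+\oplus\ind P_\beta^+$. These objects are finite over the central algebra generated by the $p$-th powers in $\Gamma$. By the Artin-Rees lemma, a finite-dimensional quotient of $P$ is a subquotient of a sum of induced cubes of finite dimension. It is therefore in the image of $\Phi$. Lemma~\ref{lem:minD} finishes the proof.
\end{proof}

\begin{prop}\label{prop:rel}
$\Phi(\pi)\in\cD(G)$ for every $\pi\in\cS(G)$.
\end{prop}
\begin{proof}
If $\mu\ne1$, we may assume that the center of $G$ is connected. To see this, embed $G$ in a split group $G_1$ with connected center and the same derived group. As $F$ has characteristic zero, there is a central subgroup $Z_0\subset G_1$ such that $G\times Z_0$ is open of finite index. The representation $\Ind_{G\times Z_0}^{G_1}\pi$ lies in $\cS(G_1)$, and its restriction to $G$ contains $\pi$. Restriction commutes with $\cF$ in rank one by construction, and hence with $\Phi$ by rigidity.

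Let $\pi$ be a counterexample of minimal length, and put $M=\Phi(\pi)$. By \eqref{eq:Phi} and Lemma~\ref{lem:min}, $M$ is the glued cube of a pair \eqref{eq:pair} with $\Phi(\pi'),\Phi(\pi'')\in\cD(G)$. As $M$ is indecomposable and $p$-th powers in $T$ act by endomorphisms, $\chi=\chi'$. All relations hold in $M$, except perhaps those between maps $M_\Delta\to M_\emptyset$. The defect in such a relation is a map from the cosocle to the socle, that is, a scalar.

If the roots are adjacent and $\mu\ne1$, fix $x_0,y_0$ with $\{x_0,y_0\}=1$, and define $c_{\alpha\beta}$ by \eqref{eq:face} at $(x_0,y_0)$. Otherwise put $c_{\alpha\beta}=0$. The defects are
\begin{gather*}
d(x,y)=[v_\alpha(x),v_\beta(y)]-\{x,y\}\bar x\bar yc_{\alpha\beta},\qquad\epsilon(t)=tc_{\alpha\beta}t^{-1}-c_{\alpha\beta},\\
d_1(y)=[c_\alpha,v_\beta(y)],\qquad d_2(x)=[v_\alpha(x),c_\beta],\qquad d_3=[c_\alpha,c_\beta].
\end{gather*}
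If $\mu=1$, only $d$ can be non-zero. If $\mu\neq1$, conjugating $d(x,y)$ by $t$ gives
\[
\{x,y\}\epsilon(t)=\{\alpha(t),x\}d_1(y)+\{\beta(t),y\}d_2(x)+\{\alpha(t),x\}\{\beta(t),y\}d_3 .
\]
The center is connected, so $\alpha(t)$ and $\beta(t)$ can be prescribed arbitrarily. Given $y$, choose $x\notin F^{\times p}$ with $\{x,y\}=0$. Then choose $t$ with $\beta(t)=1$ and $\{\alpha(t),x\}\ne0$. This gives $d_1=0$. In the same way $d_2=0$, then $d_3=0$, and finally $\epsilon=0$.

Next, $d$ is bimultiplicative. By \eqref{eq:edge},
\[
[v_\alpha(xx'),v_\beta(y)]=[v_\alpha(x),v_\beta(y)]+\bar x[v_\alpha(x'),v_\beta(y)]+\langle\beta,\alpha^\vee\rangle\{x,y\}\bar xc_\beta v_\alpha(x').
\]
The identities \eqref{eq:conseq} hold in $M$, the second because it holds in $\Phi(\pi'')$. So the last term equals $\{x,y\}\bar x(\bar x'-1)\bar yc_{\alpha\beta}$. This gives $d(xx',y)=d(x,y)+d(x',y)$, and the other variable is symmetric. As $d$ vanishes when $x$ or $y$ is near $1$, we can write $-d=\sum_{k=1}^n\lambda_k\otimes\lambda'_k$ with smooth homomorphisms $\lambda_k,\lambda_k'$.

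Let $0\to\chi\to\sigma'\to\chi^n\to0$ and $0\to\chi^n\to\sigma''\to\chi\to0$ be the extensions of representations of $T$ given by $(\lambda_k\circ\omega_\alpha)$ and $(\lambda'_k\circ\omega_\beta)$. Push $\Ind\sigma'$ out along $\Ind\chi\to\St\otimes\chi$, and pull $\Ind\sigma''$ back along $\chi\to\Ind\chi$. This is a second pair \eqref{eq:pair}, with Yoneda product $\pm[d]\otimes\chi$. In its glued cube $c_\alpha=c_\beta=0$ and $[v_\alpha(x),v_\beta(y)]=-d(x,y)$.

Form the Baer sum of the two pairs: take their direct sum, push out along the sum map of $\St\otimes\chi$, and pull back along the diagonal of $\chi$. Yoneda products add, and so do the defects. So the new glued cube lies in $\cD(G)$. By Proposition~\ref{prop:exist} and \eqref{eq:obs}, the new product is zero. The product for the first pair is also zero, since $\pi$ exists. Hence $[d]=0$. Lemma~\ref{lem:symbol} now gives $d=0$, using $d(x_0,y_0)=0$ when $x_0,y_0$ were chosen. So $M\in\cD(G)$, a contradiction.
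\end{proof}

\section{Theorem}\label{sec:thm}
\begin{thm}\label{thm:main}
Let $F\ne\Q_p$, and let $G$ be split with simply connected derived group. Then $\Phi\colon\cS(G)\to\cD(G)$ is an equivalence of categories. It takes parabolic induction to $\ind$, and its two adjoints to the restrictions to faces.
\end{thm}
\begin{proof}
The relations of $\cD(G)$ involve only faces of dimension at most two. So $\Phi$ takes values in $\cD(G)$, by \eqref{eq:Phi} and Proposition~\ref{prop:rel}. It is fully faithful by Lemma~\ref{lem:full}, and the last assertion is \eqref{eq:Phi}.

We prove essential surjectivity by induction on $\#\Delta$. It is clear for a torus, and for $\#\Delta=1,2$ it is given by Propositions~\ref{prop:one} and~\ref{prop:exist}. Let $\#\Delta\ge3$. By Lemma~\ref{lem:minD}, a minimal object outside the image is a glued cube. But $\Ext_G^2(\chi',\St\otimes\chi)=0$ by Lemma~\ref{lem:vanish}, which contradicts \eqref{eq:obs}.
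\end{proof}

\begin{cor}\label{cor:split}
Let $F\ne\Q_p$, let $G$ be any split group, and let $G_1\to G$ be a split $z$-extension with kernel $Z_1$. Then $\cS(G)$ is equivalent to the full subcategory of $\cD(G_1)$ on which $Z_1$ acts trivially.
\end{cor}
\begin{proof}
Inflation identifies $\cS(G)$ with the objects of $\cS(G_1)$ on which $Z_1$ acts trivially. The functor $\Phi$ is faithful and respects the action of the center.
\end{proof}

\begin{cor}\label{cor:iff}
Let $F$ be arbitrary. Let $G$ be split with simply connected derived group, and not a torus. Then $\cP(G)=\cS(G)$ if and only if $F\ne\Q_p$ and $F$ contains no primitive $p$-th root of unity.
\end{cor}
\begin{proof}
Let $F\ne\Q_p$. If $\mu=1$, then $E$ is the tensor product of the rank one algebras with the group algebra of $\Gamma/\Gamma_\Delta$, so $\cD(G)=\cM(G)$. Every object is then a subquotient of some $\sigma^\square=\Phi(\Ind\sigma)$, and $\cS(G)=\cP(G)$.

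If $\mu\ne1$, then $c_\alpha$ vanishes on $\Phi(\cP(G))$. It does not vanish on the free object of rank one, by the proof of Proposition~\ref{prop:exist}. By Krull's intersection theorem it does not vanish on some finite-dimensional quotient $N$ of that object. Then $\ind N$ corresponds to a representation outside $\cP(G)$.

Let $F=\Q_p$. By \cite[Corollary~1.2]{Pas2}, there is a non-split extension between two principal series of $\GL_2(\Q_p)$ whose restrictions to $\SL_2(\Q_p)$ are irreducible and non-isomorphic. It remains non-split on $\SL_2(\Q_p)$, since a splitting there would be unique. Pull it back along $L_\alpha\to\GL_2$ and induce to $G$. By full faithfulness we get a non-split extension of $\Ind\chi'$ by $\Ind\chi$ with $\chi\ne\chi'$. On the other hand, a finite-dimensional representation of $T$ is the direct sum of its generalized eigenspaces. So every object of $\cP(G)$ is a direct sum, over characters $\chi$, of representations whose constituents occur in $\Ind\chi$. Our extension therefore lies in $\cS(G)$ but not in $\cP(G)$.
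\end{proof}

\end{document}
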